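\documentclass[prd,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Improved Limits on Macroscopic Forces Below 100 Microns\\
from Published Null Results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stronger 95\% confidence level limits on Yukawa forces are derived from the
published descriptions of the three leading short--range experiments. No new
data are presented. The IUPUI limit rests on the scatter of single runs,
although ten runs were taken at each separation. With that error analysis read
literally, we prove that the limit can be lowered by a factor of 1.8 without
knowledge of the individual measurements. We also compute the signal of the
patterned source mass, and find it smaller than the published formula by a
factor of 0.88 at a range of 1~$\mu$m and 0.38 at 8~$\mu$m. The resulting limit
improves on the published curve from 0.04 to 4.8~$\mu$m, and on all previous
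limits, once this correction is made, up to about 6~$\mu$m. Separately, the
Washington and HUST results are shown to combine to a limit at least 12\%
stronger than either where their curves cross, at or below 90~$\mu$m. The
limits at intermediate ranges, including the 38.6~$\mu$m bound on forces of
gravitational strength, are not improved.
\end{abstract}

\maketitle

\section{Introduction}
Searches for new forces below one millimeter have gained several orders of
magnitude in sensitivity since the planar oscillator experiment of Long
{\it et al.}~\cite{long}. The best present limits come from a few experiments,
each analyzed on its own. We show that their published results exclude more
than the envelope of their curves. The individual measurements are not used:
each bound below holds for any data consistent with a short list of
statements, given in Sec.~\ref{sec:data}.

\subsection{Current Limits}
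A new force is described by its strength $\alpha$ relative to gravity and its
range $\lambda$, through the potential
\begin{equation}
V(r)=-\frac{Gm_{1}m_{2}}{r}\left[1+\alpha\, e^{-r/\lambda}\right].
\end{equation}
We take $\alpha$ to be independent of composition. All limits refer to
$|\alpha|$ at fixed $\lambda$.

The curve of Ref.~\cite{long}, which covers 5--500~$\mu$m, has been superseded
throughout; see Ref.~\cite{murata} for a 2026 review. From 0.04 to about
8~$\mu$m the best published laboratory limit is that of the IUPUI differential
force measurement~\cite{chen}. Near 8~$\mu$m it meets the Stanford cantilever
limit, which is $4.6\times10^{5}$ at 6~$\mu$m and $1.4\times10^{4}$ at
10~$\mu$m~\cite{geraci}. The Washington torsion balance leads from 8 to
90~$\mu$m and reaches $|\alpha|=1$ at 38.6~$\mu$m~\cite{lee,leethesis}. The HUST
torsion balance reaches $|\alpha|=1$ at 48~$\mu$m and improved on all earlier
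work from 40 to 350~$\mu$m~\cite{tan}. For scalars coupled to nucleons, neutron
star cooling gives $\alpha$ below roughly $3\times10^{10}$~\cite{fiorillo},
which is competitive only below about 0.2~$\mu$m.

\subsection{Motivation}
Ranges from 1 to 100~$\mu$m correspond to boson masses from 200 to 2~meV.
Moduli in models with low--energy supersymmetry breaking can have such masses,
with couplings far above gravitational strength~\cite{dimopoulos,ahn}. The
IUPUI limit has stood for a decade, so it is worth asking whether its data have
been fully used.

There is precedent for this kind of analysis. Long, Chan and Price obtained a
Yukawa limit from a published Casimir force measurement~\cite{lcp}. The closest
earlier work is that of Klimchitskaya and Mostepanenko~\cite{km}, who used the
IUPUI error bars directly as bounds on a force from two--axion exchange. That
prescription makes no allowance for the measured central values, or for
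selecting the best of several separations. The penalty for selecting the best
of several limits is well known~\cite{yellin}. Both effects are included here.

\section{Experiments}
\subsection{Apparatus}
The IUPUI test mass is a sapphire sphere of radius $R=149.3~\mu$m, coated with
$t_{\rm Cr}=10$~nm of chromium and $t_{\rm Au}=250$~nm of gold, and mounted on a
torsional oscillator~\cite{chen}. The source is a rotating disk with rings of
alternating gold and silicon sectors. The rings are 200~$\mu$m wide and
$D=2.1~\mu$m thick, and lie under a uniform cover of thickness $d=160$~nm. The
gap $z$ ranges from 200 to 1000~nm. The limit was set over the ring with 300
periods, at a radius of 7.6~mm. The density pattern there has wavenumber
\begin{equation}
k=300/(7.6~{\rm mm})=0.0395~\mu{\rm m}^{-1}.
\end{equation}

The Washington and HUST experiments use torsion pendulums facing rotating
attractors, with platinum and tungsten test bodies respectively.

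\subsection{Readout}
In the IUPUI experiment the sectors pass the sphere at the 307~Hz resonance of
the oscillator. A lock--in amplifier records the force at the phase expected
for a mass--coupled signal, in runs of $\tau=3000$~s. The force noise is close
to the thermal value of 6~fN/$\sqrt{\rm Hz}$ beyond 300~nm, and rises to
12~fN/$\sqrt{\rm Hz}$ at 200~nm. With $Q\approx7200$ the oscillator decay time
is about 7~s, so the noise in separate runs is independent.

\section{Data Sample}
\label{sec:data}
\subsection{Force Measurement Data}
Let $F_{i}$ be the IUPUI result at separation $z_{i}$, for $i=1,\dots,N$. We use
the following statements, taken from the arXiv text of Ref.~\cite{chen}. They
are the hypotheses of our first result.
\begin{enumerate}
\item[(D1)] The errors ``represent the standard deviation for 10
repetitions.'' We take $F_{i}$ to be the mean, and $s_{i}$ the sample standard
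deviation, of ten independent Gaussian runs with unknown variance
$\sigma_{i}^{2}$.
\item[(D2)] The total error is the sum of a random and a systematic part. We
identify the random part with $s_{i}$, so that $\Delta F_{i}=s_{i}+b_{i}$. The
published curve is the envelope
\begin{equation}
L(\lambda)=\min_{i}\frac{|F_{i}|+2\Delta F_{i}}{S_{0}(z_{i},\lambda)},
\label{eq:L}
\end{equation}
where $S_{0}$ is the first harmonic of the predicted force for $\alpha=1$.
\item[(D3)] The force is ``consistent with zero within the experimental
error.'' We take this to mean $|F_{i}|\le\Delta F_{i}$ at every separation.
\item[(D4)] The actual bias $\delta_{i}$ in $F_{i}$ lies within the published
systematic budget: $|\delta_{i}|\le b_{i}$ and $|\delta_{i}|\le\sigma_{i}/4$.
Its sign is arbitrary.
\end{enumerate}

For the two torsion balances, let $x_{j}$ be the best--fit value of $\alpha$,
$\epsilon_{j}$ its standard error, and $L_{j}$ the published limit. Our second
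result has the following hypotheses.
\begin{enumerate}
\item[(T1)] The two likelihoods are independent and Gaussian in $\alpha$.
\item[(T2)] Neither experiment sees a signal: $|x_{j}|\le2\epsilon_{j}$.
\item[(T3)] The interval $[-L_{j},L_{j}]$ contains at least 95\% of the
likelihood, and $L_{j}\le|x_{j}|+2\epsilon_{j}$. This covers both usual
conventions for a limit on $|\alpha|$.
\end{enumerate}

\subsection{Consistency Checks}
Statement (D1) can be checked against the noise. A single run should scatter by
$6/\sqrt{3000}=0.11$~fN at large gaps and by 0.22~fN at 200~nm. The errors
quoted in Ref.~\cite{km} from the IUPUI data plot are 0.2, 0.09, 0.12 and
0.12~fN at 200, 400, 700 and 1000~nm. They match the single--run scatter, and
are three times the standard error of a ten--run mean. Given (D1), a point with
no signal or bias violates (D3) with probability at most 1.2\%, so (D3) is the
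expected outcome of a null experiment.

One caution is necessary. Reference~\cite{km} describes these errors as 95\%
values, whereas Ref.~\cite{chen} calls them standard deviations and doubles
them. We follow the experimental paper. If its envelope was in fact computed
from standard errors of the mean, then (D2) fails and the factor of 1.8 below
does not follow. Section~\ref{sec:cal} and the torsion balance result would be
unaffected.

The systematic errors quantified in Ref.~\cite{chen} are an electrostatic force
of at most 0.01~fN and a topographic effect below 0.05~fN, treated as
independent. The latter is proportional to the Casimir force gradient, which
falls as $z^{-3.78}$. Their quadrature sum is at most $0.23\sigma$ at 200~nm,
stays below $\sigma/4$ for all $z\ge240$~nm, and is $0.1\sigma$ at 400~nm. This
supports (D4).

Statement (T1) is the usual approximation when the torque is linear in $\alpha$
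and the errors in the geometry are small compared with $\lambda$. We use it only
above 38~$\mu$m. For Washington, a Yukawa term improves $\chi^{2}$ by at most
3.3 at any range~\cite{lee}, so that $|x|\le1.82\epsilon$. For HUST, (T2) is the
meaning we assign to its reported null result.

\subsection{Calibration}
\label{sec:cal}
The signal formula of Ref.~\cite{chen} treats each sector as an infinite plane.
The first harmonic of the resulting square wave is
\begin{equation}
S_{0}=8\pi G\,\Delta\rho\,K\lambda^{3}R\,(1-e^{-D/\lambda})\,
e^{-(z+d)/\lambda},
\label{eq:S0}
\end{equation}
where $\Delta\rho=\rho_{\rm Au}-\rho_{\rm Si}$ and
\begin{equation}
K=\rho_{\rm Au}-(\rho_{\rm Au}-\rho_{\rm Cr})e^{-t_{\rm Au}/\lambda}
-(\rho_{\rm Cr}-\rho_{\rm sapphire})e^{-(t_{\rm Au}+t_{\rm Cr})/\lambda}.
\end{equation}
However, the sphere averages the source over a width of order
$\sqrt{R\lambda}$. This is 27~$\mu$m at $\lambda=5~\mu$m, comparable to
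$1/k=25~\mu$m. It is shown in Appendix~\ref{app:cal} that the signal is
$S=\eta S_{0}$, with
\begin{equation}
\eta=\left(1-\frac{\lambda}{R}\right)
\frac{1-e^{-\beta D}}{\beta\lambda\,(1-e^{-D/\lambda})}\,
e^{-(\beta-1/\lambda)(R+z+d)},\qquad
\beta=\sqrt{k^{2}+\lambda^{-2}}.
\label{eq:eta}
\end{equation}
This is accurate to about 1\% for $\lambda\le8~\mu$m, and varies by less than
0.5\% over the gaps used. The published procedure, applied with the correct
signal, therefore gives
\begin{equation}
L^{*}=\min_{i}\frac{|F_{i}|+2\Delta F_{i}}{S(z_{i},\lambda)}=\frac{L}{\eta}.
\label{eq:Lstar}
\end{equation}
Reference~\cite{chen} regards the finite sector size as negligible, so we assume
that its curve is $L$. If the effect was included after all, its curve is
$L^{*}$ and our improvement on it is larger.

\section{Analysis}
We begin with a simplified estimate for one separation and no systematic error.
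The standard error of $F$ is $s/\sqrt{10}$. A margin of $2s$ is then 6.3
standard errors, and is exceeded in a given direction with probability
$7\times10^{-5}$. The usual Student interval has a margin of only $0.72s$. Since
$|F|\le s$, using it would multiply the limit by at most
$(1+0.72)/(1+2)=0.57$.

This estimate is not yet a valid limit. The envelope selects the most favorable
of $N$ points, and that point may be biased. A Bonferroni correction would
give up part of the gain and would depend on $N$. It can be avoided by using
(D3): each additional point gives a true signal another chance to be wrongly
excluded, but also another chance to show itself.

\subsection{Evaluation of the Confidence Level}
Define the upper limit
\begin{equation}
U=\begin{cases}
0.55\,L^{*} & \text{if $|F_{i}|\le\Delta F_{i}$ for all $i$},\\
\infty & \text{otherwise}.
\end{cases}
\label{eq:U}
\end{equation}
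We show that (D1) and (D4) imply
\begin{equation}
P(U<|\alpha|)<0.05
\label{eq:cover}
\end{equation}
for every $\alpha$, every $N$, all noise levels $\sigma_{i}$ and all allowed
biases.

Let $\mu_{i}=|\alpha|S(z_{i},\lambda)$. Let $p_{i}$ be the probability that
$|F_{i}|\le\Delta F_{i}$. Let $q_{i}$ be the probability that this holds and
that also $0.55(|F_{i}|+2\Delta F_{i})<\mu_{i}$. A false exclusion requires the
second event at some point and the first at all others. By independence,
\begin{equation}
P(U<|\alpha|)\le\sum_{i}q_{i}\prod_{j\ne i}p_{j}.
\label{eq:union}
\end{equation}
Appendix~\ref{app:cover} proves the single--point inequality
\begin{equation}
q_{i}\le0.049\,h(p_{i}),\qquad
h(p)=\begin{cases}
1 & p\le1/e,\\
e\,p\ln(1/p) & p>1/e.
\end{cases}
\label{eq:single}
\end{equation}
Put $u_{i}=-\ln p_{i}$. Then $h(p_{i})/p_{i}=\psi(u_{i})$, where $\psi(u)=eu$
for $u<1$ and $\psi(u)=e^{u}$ for $u\ge1$. The function $\psi$ is convex and
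vanishes at zero, so it is superadditive. It also satisfies $\psi(u)\le e^{u}$.
With $u=\sum_{i}u_{i}$,
\begin{equation}
P(U<|\alpha|)\le0.049\,e^{-u}\sum_{i}\psi(u_{i})
\le0.049\,e^{-u}\psi(u)\le0.049,
\end{equation}
which establishes Eq.~(\ref{eq:cover}).

\subsection{Combination of the Torsion Balance Results}
For a Gaussian measurement $x\pm\epsilon$ and a uniform prior, the 95\% limit
on $|\alpha|$ is $W(x,\epsilon)=\epsilon\,g(|x|/\epsilon)$. Here $g(\zeta)$
solves
\begin{equation}
\Phi(g-\zeta)+\Phi(g+\zeta)-1=0.95,
\label{eq:g}
\end{equation}
and $\Phi$ is the standard normal distribution function.
Equation~(\ref{eq:g}) gives $g(0)=1.96$ and $\Phi(g-\zeta)\ge0.95$. Thus
$g-\zeta>1.644$, and $W$ also has frequentist coverage of at least 95\%.

Differentiating Eq.~(\ref{eq:g}) gives $g'=\tanh(g\zeta)$, so $g$ is increasing
and convex for $\zeta\ge0$, with $g'<1$. It follows that $W$ is jointly convex
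in $(x,\epsilon)$, and that
\begin{equation}
\partial W/\partial\epsilon=g-\zeta g'>1.644.
\label{eq:slope}
\end{equation}

Order the experiments so that $\epsilon_{1}\le\epsilon_{2}$, and put
$\tan\theta=\epsilon_{1}/\epsilon_{2}$. The product of the two likelihoods is
Gaussian, with mean $x_{c}=x_{1}\cos^{2}\theta+x_{2}\sin^{2}\theta$ and width
$\epsilon_{c}=\epsilon_{1}\cos\theta$. Let
$\bar\epsilon=\epsilon_{1}\cos^{2}\theta+\epsilon_{2}\sin^{2}\theta$.
Convexity and (T3) give $W(x_{c},\bar\epsilon)\le L_{\max}$, the larger of the
two published limits. Equation~(\ref{eq:slope}) then gives
\begin{equation}
W(x_{c},\epsilon_{c})\le L_{\max}-1.644(\bar\epsilon-\epsilon_{c}),\qquad
\bar\epsilon-\epsilon_{c}=\epsilon_{1}\cos\theta\,(\cos\theta+\sin\theta-1).
\end{equation}

By (T2) and (T3), $L_{j}/4\le\epsilon_{j}\le L_{j}/1.96$. Suppose that
$L_{\max}\le1.1L_{\min}$. Then $0.445\le\tan\theta\le1$. The function
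$\cos\theta\,(\cos\theta+\sin\theta-1)$ is a product of positive concave
factors on this interval, so it is log--concave and takes its minimum at an
endpoint. Both endpoint values exceed 0.292. With
$\epsilon_{1}\ge L_{\min}/4$, we obtain
\begin{equation}
W(x_{c},\epsilon_{c})\le L_{\max}-0.12\,L_{\min}.
\label{eq:comb}
\end{equation}
The gain does not come from a change of convention. If all three limits are
defined as $|x|+2\epsilon$, the same argument gives 0.146 in place of 0.12.

\subsection{Limits on Yukawa Parameters}
By (D2) and (D3), the IUPUI data fall in the first case of Eq.~(\ref{eq:U}).
The new 95\% confidence level limit is
\begin{equation}
|\alpha|\le U=0.55\,L^{*}(\lambda)=\frac{0.55}{\eta(\lambda)}\,L(\lambda).
\label{eq:main}
\end{equation}
Values are listed in Table~\ref{tab:limits}. To indicate the absolute scale,
note that (D3) implies $U\le1.65\,\Delta F_{i}/S(z_{i},\lambda)$ at every
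separation. The last column gives this ceiling at 400~nm for
$\Delta F=0.10$~fN, the quoted error plus the systematic error estimated above.
It corresponds to the least favorable central value and scales in proportion to
$\Delta F$. The ratios in the table do not depend on this choice.

\begin{table}
\caption{\label{tab:limits} Signal at $z=400$~nm and new limit $U$, relative to
the published IUPUI curve $L$ and its corrected form $L^{*}$. The densities of
gold, chromium, sapphire and silicon are taken as 19.30, 7.15, 3.98 and
2.33~g/cm$^{3}$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\lambda$ ($\mu$m)&$\eta$&$S$ (N)&$U/L$&$U/L^{*}$&Ceiling on $U$\\
\hline
0.3&0.96&$2.2\times10^{-25}$&0.57&0.55&$7.6\times10^{8}$\\
1&0.88&$1.4\times10^{-23}$&0.62&0.55&$1.2\times10^{7}$\\
2&0.78&$7.6\times10^{-23}$&0.70&0.55&$2.2\times10^{6}$\\
3&0.69&$1.7\times10^{-22}$&0.80&0.55&$9.6\times10^{5}$\\
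4&0.61&$2.9\times10^{-22}$&0.90&0.55&$5.7\times10^{5}$\\
5&0.54&$4.2\times10^{-22}$&1.02&0.55&$4.0\times10^{5}$\\
6&0.48&$5.4\times10^{-22}$&1.15&0.55&$3.0\times10^{5}$\\
8&0.38&$7.9\times10^{-22}$&1.46&0.55&$2.1\times10^{5}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The new limit lies below the published curve from 0.04 to 4.8~$\mu$m. At larger
ranges it lies above that curve, but there the curve relies on a signal
overestimated by a factor of 1.8 to 2.6, and the proper comparison is with
$L^{*}$. At 6~$\mu$m the new limit is still below the Stanford value, which
takes over shortly beyond.

At 38.6~$\mu$m the Washington limit is 1 and the HUST limit exceeds 1. Above
90~$\mu$m the order is reversed~\cite{leethesis,tan}. The curves therefore cross
at some range $\lambda_{\times}$ between these values. By Eq.~(\ref{eq:comb}),
\begin{equation}
|\alpha|\le0.88\,L_{\rm Washington}(\lambda_{\times})
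=0.88\,L_{\rm HUST}(\lambda_{\times})
\end{equation}
at the 95\% confidence level. The combined limit is stronger than both
throughout the surrounding interval in which they agree to within 10\%.

\section{Conclusion}
Published null results have been used to tighten the limits on Yukawa forces in
two intervals below 100~$\mu$m. Given (D1)--(D4), the IUPUI data support a limit
1.8 times stronger than the published procedure provides. After the correction
for the sector size, this is the strongest laboratory limit known to us from
0.04 to about 6~$\mu$m. Given (T1)--(T3), the Washington and HUST data together
improve on either by at least 12\% where their curves cross.

These gains are modest and depend on the stated readings of the experimental
papers. We obtain no improvement from about 7~$\mu$m up to the neighborhood of
$\lambda_{\times}$, so the range excluded for forces of gravitational strength
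is unchanged. Statements (D1)--(D3) could be verified directly from the IUPUI
run records. Those records would also allow a fit to all separations, and to
the inner rings, for which $k$ is smaller and $\eta$ is closer to one.

\appendix
\section{Calibration}
\label{app:cal}
The calculation combines two standard tools, the Fourier decomposition of a
patterned source and the Yukawa form factor of a sphere~\cite{ahn}. Corrections
of order $\lambda/R$ for a uniform plane are discussed in Ref.~\cite{pfa}.

Set $\alpha=1$. Outside the source the Yukawa potential satisfies
$(\nabla^{2}-\lambda^{-2})\phi=0$. A sheet of surface density $\Sigma\cos kx$
therefore produces $\phi=-(2\pi G\Sigma/\beta)e^{-\beta H}\cos kx$ at height
$H$. The first harmonic of the sector pattern has density amplitude
$(2/\pi)\Delta\rho$. Integrating over the layer gives the amplitude of the
vertical acceleration at the center of the sphere:
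\begin{equation}
a_{z}=\frac{4G\Delta\rho}{\beta}\,(1-e^{-\beta D})\,e^{-\beta(R+z+d)}.
\label{eq:az}
\end{equation}
The horizontal acceleration is $90^{\circ}$ out of phase and does not enter the
analyzed channel.

The vertical acceleration obeys the same equation as $\phi$. Its average over a
shell of radius $r$ is thus its central value times
$(\lambda/r)\sinh(r/\lambda)$. A uniform ball of radius $r$ and density $\rho$
responds as a point mass
\begin{equation}
4\pi\rho\lambda^{2}\left[r\cosh(r/\lambda)-\lambda\sinh(r/\lambda)\right]
\simeq2\pi\rho\lambda^{2}(r-\lambda)e^{r/\lambda},
\end{equation}
where the omitted term is of relative order $e^{-2r/\lambda}$. The coated
sphere is a superposition of three such balls. Replacing $r-\lambda$ by
$R-\lambda$ in each underestimates the total by at most 0.6\% for
$\lambda\le8~\mu$m, and gives the effective mass
$2\pi\lambda^{2}(R-\lambda)Ke^{R/\lambda}$. Multiplying by Eq.~(\ref{eq:az}) and
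dividing by Eq.~(\ref{eq:S0}) yields Eq.~(\ref{eq:eta}).

It remains to check the finite width of the ring. A strip of the sheet at
transverse position $y$ contributes
$2G\Sigma\beta HK_{1}(\beta\varrho)\,dy/\varrho$ to the acceleration, where
$\varrho=\sqrt{H^{2}+y^{2}}$ and $K_{1}$ is the modified Bessel function. Let
$w=100~\mu$m and $\varrho_{w}=\sqrt{H^{2}+w^{2}}$. The function $e^{t}K_{1}(t)$
is decreasing, and $\varrho-\varrho_{w}\ge w(y-w)/\varrho_{w}$. The fraction of
the signal lost from $|y|>w$ is therefore at most
$(2H/\pi w)e^{\beta H}K_{1}(\beta\varrho_{w})$. This is 0.5\% at
$\lambda=8~\mu$m, and less at shorter ranges. The curvature of the ring enters
at order $R\lambda/(7.6~{\rm mm})^{2}$ and is negligible.

\section{Single--Point Inequality}
\label{app:cover}
We prove Eq.~(\ref{eq:single}). Drop the index $i$, use units with $\sigma=1$,
and choose the sign of $F$ so that the signal is $\mu\ge0$. Then
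$F=\mu+\delta+\xi$, where $\xi$ is normal with mean zero and variance $1/10$.
The variable $s$ is independent of $\xi$, and $9s^{2}$ is distributed as
$\chi^{2}$ with nine degrees of freedom. Its density is
\begin{equation}
f(s)=149.57\,s^{8}e^{-9s^{2}/2}.
\end{equation}

Put $m=\mu+\delta-b$. The condition $|F|\le s+b$ implies
\begin{equation}
\xi-s\le-m.
\label{eq:c1}
\end{equation}
The exclusion condition is $|F|+2s+2b<(20/11)(m+b-\delta)$. Insert
$|F|\ge m+b+\xi$ and $|F|\ge0$ in turn, and use $|\delta|\le\min(b,1/4)$. This
gives
\begin{equation}
\xi+2s<Y(m)\equiv\frac{36m+7}{44},\qquad s<X(m)\equiv\frac{40m+9}{44}.
\label{eq:c2}
\end{equation}
In particular, $q=0$ for $m\le-0.225$.

To bound $p$, take the nodes $t_{j}=0.4,0.5,\dots,1.3$. The cumulative
probabilities $C_{j}=P(s\le t_{j})$ are 0.0024, 0.0131, 0.0460, 0.1176, 0.2363,
0.3930, 0.5627, 0.7167, 0.8356 and 0.9147. With $C_{0}=0$,
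Eq.~(\ref{eq:c1}) gives
\begin{equation}
1-p\ge\sum_{j=1}^{10}(C_{j}-C_{j-1})\,
\Phi\!\left(\sqrt{10}\,(m-t_{j})\right).
\label{eq:pb}
\end{equation}
The right side increases with $m$.

To bound $q$, we compare $f$ with the normal density $n(s;s_{0},v)$ of mean
$s_{0}$ and standard deviation $v$:
\begin{align}
f(s)&\le0.90\,n(s;0.92,0.20)&&(s\le0.94),\label{eq:e1}\\
f(s)&\le1.114\,n(s;0.97,0.25)&&(s\le1.75).\label{eq:e2}
\end{align}
In each case the stationary points of $\ln(f/n)$ are the two roots of a
quadratic. The function rises from $-\infty$ to a local maximum, falls, and
rises again, so only that maximum and the right endpoint need to be checked.
For Eq.~(\ref{eq:e1}) the values are $-0.109$ at $s=0.590$ and $-0.149$ at the
endpoint. For Eq.~(\ref{eq:e2}) they are 0.1071 at $s=0.815$ and 0.1033 at the
endpoint. There are now three cases.

For $-0.225<m\le0.1$, the second condition in Eq.~(\ref{eq:c2}) and
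$f\le149.57s^{8}$ give
\begin{equation}
q\le16.62\,X(m)^{9}.
\label{eq:q1}
\end{equation}

For $0.1\le m\le0.8$ we have $X(m)<0.94$. Equation~(\ref{eq:e1}) and the first
condition in Eq.~(\ref{eq:c2}) give
\begin{equation}
q\le0.90\,\Phi\!\left(\frac{Y(m)-1.84}{\sqrt{0.26}}\right).
\label{eq:q2}
\end{equation}

For $m\ge0.8$, use Eq.~(\ref{eq:e2}) together with $P(s>1.75)<0.0012$. When $s$
is replaced by the corresponding normal variable, $\xi-s$ and $\xi+2s$ have
covariance $0.1-2(0.25)^{2}<0$. For two negatively correlated jointly normal
variables, the probability that both lie below given thresholds is at most the
product of the separate probabilities~\cite{slepian}. Hence
\begin{equation}
q\le0.0012+1.114\,\Phi\!\left(\frac{0.97-m}{\sqrt{0.1625}}\right)
\Phi\!\left(\frac{Y(m)-1.94}{\sqrt{0.35}}\right).
\end{equation}
The product of the two $\Phi$ factors is log--concave in $m$. It equals 0.02438,
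0.02549 and 0.02512 at $m=1.0$, 1.1 and 1.2. It is therefore nowhere larger than
$0.02549^{2}/0.02438<0.0267$, and $q\le0.031$.

The bounds (\ref{eq:q1}) and (\ref{eq:q2}) increase with $m$, and $h$ is
nonincreasing in $p$. On an interval of $m$ it thus suffices to evaluate the
bound on $q$ at the right end and Eq.~(\ref{eq:pb}) at the left end.
Table~\ref{tab:cover} does this for intervals covering all $m\ge-0.3$. Every
ratio is at most 0.049, which proves Eq.~(\ref{eq:single}).

\begin{table}[h]
\caption{\label{tab:cover} Bounds used in the proof of Eq.~(\ref{eq:single}).}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Range of $m$&$q\le$&$1-p\ge$&$h(p)\ge$&$q/h(p)\le$\\
\hline
$[-0.3,0]$&0.000011&0.00025&0.00067&0.017\\
$[0,0.1]$&0.00029&0.0039&0.0105&0.028\\
$[0.1,0.15]$&0.00102&0.0084&0.0227&0.045\\
$[0.15,0.2]$&0.00133&0.0120&0.0324&0.042\\
$[0.2,0.3]$&0.00220&0.0168&0.0452&0.049\\
$[0.3,0.4]$&0.0036&0.0314&0.083&0.044\\
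$[0.4,0.5]$&0.0057&0.055&0.145&0.040\\
$[0.5,0.6]$&0.0089&0.090&0.233&0.039\\
$[0.6,0.7]$&0.0135&0.140&0.352&0.039\\
$[0.7,0.8]$&0.0199&0.206&0.497&0.041\\
$[0.8,\infty)$&0.031&0.285&0.651&0.048\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{long} J.~C. Long, H.~W. Chan, A.~B. Churnside, E.~A. Gulbis,
M.~C.~M. Varney, and J.~C. Price, arXiv:hep-ph/0210004; Nature {\bf 421}, 922
(2003).
\bibitem{murata} J. Murata, T. Fujiie, and S. Suzuki, arXiv:2605.18212.
\bibitem{chen} Y.-J. Chen, W.~K. Tham, D.~E. Krause, D. L\'opez, E. Fischbach,
and R.~S. Decca, Phys. Rev. Lett. {\bf 116}, 221102 (2016); arXiv:1410.7267.
\bibitem{geraci} A.~A. Geraci, S.~J. Smullin, D.~M. Weld, J. Chiaverini, and
A. Kapitulnik, Phys. Rev. D {\bf 78}, 022002 (2008).
\bibitem{lee} J.~G. Lee, E.~G. Adelberger, T.~S. Cook, S.~M. Fleischer, and
B.~R. Heckel, Phys. Rev. Lett. {\bf 124}, 101101 (2020).
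\bibitem{leethesis} J.~G. Lee, Ph.D. thesis, University of Washington (2020).
\bibitem{tan} W.-H. Tan {\it et al.}, Phys. Rev. Lett. {\bf 124}, 051301 (2020).
\bibitem{fiorillo} D.~F.~G. Fiorillo, A. Lella, C.~A.~J. O'Hare, and
E. Vitagliano, arXiv:2506.19906.
\bibitem{dimopoulos} S. Dimopoulos and G.~F. Giudice, Phys. Lett. B {\bf 379},
105 (1996).
\bibitem{ahn} E.~G. Adelberger, B.~R. Heckel, and A.~E. Nelson, Annu. Rev. Nucl.
Part. Sci. {\bf 53}, 77 (2003).
\bibitem{lcp} J.~C. Long, H.~W. Chan, and J.~C. Price, Nucl. Phys. B {\bf 539},
23 (1999).
\bibitem{km} G.~L. Klimchitskaya and V.~M. Mostepanenko, Eur. Phys. J. C
{\bf 75}, 164 (2015); arXiv:1503.04982.
\bibitem{yellin} S. Yellin, arXiv:1105.2928.
\bibitem{pfa} R.~S. Decca, E. Fischbach, G.~L. Klimchitskaya, D.~E. Krause,
D. L\'opez, and V.~M. Mostepanenko, Phys. Rev. D {\bf 79}, 124021 (2009).
\bibitem{slepian} D. Slepian, Bell Syst. Tech. J. {\bf 41}, 463 (1962).
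\end{thebibliography}
\end{document}
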